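\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}

\title{Polynomial Time Algorithms to Find Modular Orientations\\ at the Optimal Edge-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{modulo $(2p+1)$-orientation} of a graph is an orientation in which the outdegree and indegree of each vertex agree modulo $2p+1$. These orientations are the subject of Jaeger's circular flow problem. Jafari (2026) showed that every $(4p+2)$-edge-connected graph has one, which is optimal for $p\ge5$. He deduced this from his Modular Nash--Williams Theorem on outdegrees prescribed modulo $q$, and left open how to compute the orientations efficiently.

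For every fixed $p$, we give a deterministic polynomial-time algorithm that finds a modulo $(2p+1)$-orientation of any $(4p+2)$-edge-connected graph. For $p\ge5$ we also show that deciding existence is NP-complete at edge-connectivity $4p+1$. This settles the complexity of the problem at every edge-connectivity for these $p$.

For arbitrary prescribed residues, we find an orientation in time $q^{O(1/\eps)}\poly(m)$ whenever the fractional spanning tree packing number is at least $(1+\eps)q$. For $q\ge3$ the problem is NP-hard at $(1-\eps)q$. The main step is a \emph{peeling procedure} that finds, in any dense graph, a weighted subgraph on which local search for the electrical energy is both accurate and fast.
\end{abstract}

\section{Introduction}

Orienting the edges of a graph subject to congruence conditions at its vertices is a classical problem at the center of the theory of nowhere-zero flows. A graph has a nowhere-zero $3$-flow exactly when it has a modulo $3$-orientation, and it has a circular $(2+1/p)$-flow exactly when it has a modulo $(2p+1)$-orientation. For planar graphs, these orientations are dual to homomorphisms to the odd cycle $C_{2p+1}$.

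In this paper, we study the computation of such orientations in highly connected graphs. Their existence is by now well understood. Jaeger~\cite{Jae84} conjectured that edge-connectivity $4p$ suffices. Thomassen~\cite{Tho12} proved the first bound depending only on $p$, and Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ13} lowered it to $6p$. Han, Li, Wu and Zhang~\cite{HLWZ18} disproved the conjecture, and showed that even $4p+1$ is not enough when $p\ge5$. Recently, Jafari~\cite{Jaf26} closed the gap by proving that $4p+2$ is enough.

The proofs in~\cite{Tho12,LTWZ13} construct the orientation by combinatorial reductions. Jafari's proof is of a different kind. It obtains a fractional orientation from an existence lemma on simultaneous approximation, due to Alon, Buci\'c and Davies~\cite{ABD}, and then rounds it. No polynomial-time method is given for finding the fractional orientation, and efficient computation is explicitly left open in~\cite{Jaf26}. To our knowledge, no polynomial-time algorithm for general graphs was known at any edge-connectivity below $6p$. Can the orientation be found all the way down to the existence threshold?

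We show that it can, for every fixed $p$. The natural approach is to put weights on the edges and run a local search on the energy of an electrical flow. The weights must keep the leverage score of every edge small, while the bound on the number of steps grows with the ratio between the largest and the smallest weight. We meet both requirements on a \emph{subgraph}, which we then contract. The same method handles arbitrary prescribed residues, provided there is a small amount of slack in the connectivity.

\subsection{Model and Our Results}

Graphs are finite and loopless, and may have parallel edges, which are listed individually in the input. Loops created by contraction are discarded. We write $G=(V,E)$, $n=|V|$ and $m=|E|$. The cut $\delta(X)$ is the set of edges with exactly one end in $X$, and it is \emph{odd} if $|\delta(X)|$ is odd. In an orientation, $d^+(v)$ and $d^-(v)$ are the outdegree and indegree of $v$, and $d^+(v)-d^-(v)$ is its \emph{net outdegree}.

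\begin{definition}
Let $q\ge2$. A \emph{prescription} is a function $\pi:V\to\Z_q$ with $\sum_v\pi(v)\equiv m\pmod q$. A \emph{$\pi$-orientation} is an orientation with $d^+(v)\equiv\pi(v)\pmod q$ for all $v$. For odd $q$, a \emph{modulo $q$-orientation} is an orientation in which every net outdegree is divisible by $q$.
\end{definition}

Our main result is the following dichotomy, proved in Sections~\ref{sec:jaeger} and~\ref{sec:hard}. All our algorithms are deterministic.

\begin{theorem*}
A modulo $(2p+1)$-orientation of a $(4p+2)$-edge-connected graph can be found in time $(2p)^{O(p)}\poly(m)$. For every fixed $p\ge5$, it is NP-complete to decide whether a $(4p+1)$-edge-connected graph has such an orientation.
\end{theorem*}

For general prescriptions, the relevant parameter is the \emph{fractional spanning tree packing number}. By the theorem of Nash-Williams and Tutte, it equals
\begin{equation}\label{eq:tau}
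\tau_f(G)=\min_{\mathcal P}\frac{e(\mathcal P)}{|\mathcal P|-1},
\end{equation}
where $\mathcal P$ ranges over partitions of $V$ into at least two parts and $e(\mathcal P)$ counts the edges between different parts. Jafari~\cite{Jaf26} proved that a $\pi$-orientation always exists when $\tau_f(G)\ge q$. We show that the complexity of the problem changes at the same value.

\begin{theorem*}
Let $0<\eps\le1$. If $\tau_f(G)\ge(1+\eps)q$, then a $\pi$-orientation can be found for any prescription $\pi$ in time $q^{O(1/\eps)}\poly(m)$. For all fixed $q\ge3$ and $\eps$, deciding whether a $\pi$-orientation exists is NP-complete on graphs with $\tau_f(G)\ge(1-\eps)q$.
\end{theorem*}

We can also require the orientation to be \emph{$k$-arc-connected}, meaning that at least $k$ edges cross every nontrivial cut in each direction. For fixed $q$, we find a $k$-arc-connected $\pi$-orientation in polynomial time if $G$ has $q+2k-1$ edge-disjoint spanning trees or is $(2q+2k-1)$-edge-connected (Corollary~\ref{cor:arc}). The first hypothesis is exactly the tree hypothesis of the Modular Nash--Williams Theorem~\cite[Theorem~1]{Jaf26}. The second exceeds its edge-connectivity hypothesis by one.

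\paragraph{What remains open.}
Our results do not cover every case of Jafari's question. For arbitrary prescriptions, we have no polynomial-time algorithm under the bare hypothesis $\tau_f(G)\ge q$, nor for $k$-arc-connected orientations at edge-connectivity $2q+2k-2$. In addition, our running time at edge-connectivity $4p+2$ is exponential in $p$.

\subsection{Overview of the Algorithm and Analysis}

Following~\cite{Jaf26}, we reduce the orientation problem to a question about real flows. We are given a demand $\beta\in\Q^V$, and we seek a flow $x$ whose boundary is congruent to $\beta$ modulo $\Z^V$ and which has $|x_e|\le1/(2q)$ on every edge.

Give each edge a conductance $c_e>0$. For a zero-sum vector $s\in\beta+\Z^V$, let $x$ be the electrical flow with boundary $s$. Moving one unit of $s$ from one end of an edge $e$ to the other preserves the congruence. In the better of the two directions, it changes the energy by
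\[
-\,\frac{2|x_e|-\rho_e}{c_e},
\]
where $\rho_e$ is the leverage score of $e$. At a local minimum of the energy we therefore have $|x_e|\le\rho_e/2$ for all $e$, and it suffices to choose conductances with $\rho_e\le1/q$.

\paragraph{Primary difficulty.}
Local minima of quadratic functions over discrete sets are PLS-hard to find in general~\cite{SY91}. The usual remedy is to stop when no move gains much. Here the gain of a move is scaled by $1/c_e$, so a badly overloaded edge of large conductance offers only a tiny gain. The resulting bound on the number of moves is proportional to $\max_ec_e/\min_ec_e$, and the existence proof does not control this ratio.

\paragraph{Peeling to a core.}
We confine the conductances to an interval $[1,W]$, where $W$ does not depend on the size of the graph. Every edge starts at $W$. Whenever an edge has too large a leverage score, we lower its conductance slightly, and if it is already at $1$ we delete the edge. This process clearly stops, and the surviving edges have small leverage scores.

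The point to prove is that some edge survives. We use the weighted number of maximal forests as a potential. Each lowering shrinks it by a definite factor, and deletions never increase it. In a dense graph, lowering every edge all the way would push the potential below $1$, which is its value on the empty graph. We call a surviving component a \emph{core}. Local search meets every demand on a core quickly, so we can contract the core and recurse.

\paragraph{Reaching the threshold.}
Peeling needs $m\ge(1+\eps)q(n-1)$, whereas edge-connectivity $2q$ gives only $m\ge qn$. For modulo $q$-orientations, however, vertices of even degree can be split off. Afterwards every degree is at least $2q+1$, which supplies the slack $\eps=1/(2q)$.

\subsection{Organization}

Section~\ref{sec:related} discusses related work, and Section~\ref{sec:prelim} recalls the facts we need about flows. Section~\ref{sec:alg} gives the algorithm for arbitrary prescriptions. Section~\ref{sec:jaeger} treats edge-connectivity $4p+2$, and Section~\ref{sec:hard} proves the two hardness results.

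\section{Related Work}\label{sec:related}

The closest work is that of Jafari~\cite{Jaf26}, building on Alon, Buci\'c and Davies~\cite{ABD}. The passage from real flows to orientations (Lemma~\ref{lem:round}) is from~\cite{Jaf26}. That paper also discusses an exchange argument for fixed weights, and we claim no novelty for the exchange step in Lemma~\ref{lem:descent}. Arguments of this type go back to Bang's solution of the plank problem~\cite{Ban51}. Contracting subgraphs that realize all prescriptions is a standard reduction, see Lai~\cite{Lai07}. Splitting off edges while preserving odd cuts is due to Zhang~\cite{Zha02}. See also Naserasr~\cite{Nas26} for recent work on the Jaeger and Jaeger--Zhang conjectures.

Asadpour, Goemans, M\k{a}dry, Oveis Gharan and Saberi~\cite{AGMOS17} fit a spanning tree distribution to given marginals by repeatedly lowering the weight of an edge whose marginal is too large. Our peeling procedure uses this update together with a floor at which edges are deleted. The floor is what makes the weight ratio independent of $n$. Alev, Anari, Lau and Oveis Gharan~\cite{AALO18} find subgraphs of small effective resistance without reweighting, but lose a constant factor that we cannot afford.

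On the hardness side, Kochol~\cite{Koc98} showed that a counterexample to the $5$-flow conjecture would make the corresponding decision problem NP-complete. Esperet, Montassier, Ochem and Pinlou~\cite{EMOP13} proved dichotomies of the same kind for colorings of sparse graphs, including homomorphisms from planar graphs to odd cycles. Theorem~\ref{thm:hard1} follows their pattern of turning one counterexample into a gadget.

\section{Preliminaries}\label{sec:prelim}

Three facts follow directly from~\eqref{eq:tau}. First, $m\ge\tau_f(G)(n-1)$. Second, contracting a proper subset of $V$ does not decrease $\tau_f$. Third, $\tau_f(G)\ge\lambda/2$ if $G$ is $\lambda$-edge-connected, and $\tau_f(G)\ge t$ if $G$ has $t$ edge-disjoint spanning trees.

Fix a reference orientation, and let $\chi_e\in\Z^V$ be $+1$ at the tail of $e$, $-1$ at its head, and $0$ elsewhere. A \emph{flow} is any vector $x\in\R^E$, and its \emph{boundary} is $\partial x=\sum_ex_e\chi_e$.

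\begin{definition}
A \emph{demand} is a vector $\beta\in\Q^V$ with $\sum_v\beta_v\in\Z$. A flow $x$ \emph{meets} $\beta$ if $\partial x-\beta\in\Z^V$.
\end{definition}

We use the following standard facts on electrical networks~\cite[Chapters~2 and~4]{LP16}. Let $H$ be connected, with conductances $c_e>0$ and Laplacian $L=\sum_ec_e\chi_e\chi_e^\top$, and let $L^+$ be the pseudoinverse of $L$. For a zero-sum vector $s$, define
\[
x(s)_e=c_e\,\chi_e^\top L^+s,\qquad \En(s)=s^\top L^+s,\qquad \rho_e=c_e\,\chi_e^\top L^+\chi_e .
\]
These are the \emph{electrical flow}, its \emph{energy}, and the \emph{leverage score} of $e$. We have $\partial x(s)=s$. Thomson's principle states that $\En(s)\le\sum_ey_e^2/c_e$ for every flow $y$ with $\partial y=s$.

For an edge set $F$ that need not be connected, leverage scores are computed within the components of $(V,F)$. Let
\[
Z(F,c)=\sum_B\ \prod_{e\in B}c_e ,
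\]
where $B$ ranges over the maximal forests of $F$. In particular, $Z(\emptyset,c)=1$. Kirchhoff's theorem states that the terms with $e\in B$ sum to $\rho_eZ(F,c)$.

\section{Polynomial-Time Algorithm for Prescribed Residues}\label{sec:alg}

We first show that a flow with small entries gives an orientation, and then show how to compute such a flow.

\subsection{Small Flows Suffice to Get Orientations}

Given a prescription $\pi$ with values represented in $\{0,\dots,q-1\}$, define
\[
\beta^\pi_v=\frac{\pi(v)-\deg(v)/2}{q}.
\]
The entries sum to $(\sum_v\pi(v)-m)/q\in\Z$, so $\beta^\pi$ is a demand.

\begin{lemma}[\cite{Jaf26}]\label{lem:round}
Let $x$ be a rational flow that meets $\beta^\pi$, with $\|x\|_\infty\le h\le1/(2q)$. Then we can find in polynomial time a $\pi$-orientation in which at least $(\frac12-qh)|\delta(X)|$ edges cross each cut $\delta(X)$ in each direction.
\end{lemma}

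\begin{proof}
Let $y_e=\frac12+qx_e\in[0,1]$, viewed as the fraction of $e$ that points in the reference direction. The fractional outdegree of $v$ is
\[
o(v)=\sum_{e\text{ with tail }v}y_e+\sum_{e\text{ with head }v}(1-y_e)=\frac{\deg(v)}2+q\,(\partial x)_v\ \in\ \pi(v)+q\Z .
\]
Since $o(v)$ is an integer, no vertex is incident to exactly one edge with $0<y_e<1$. If such edges exist, they therefore contain a cycle. Push flow around this cycle until some $y_e$ reaches $0$ or $1$. This leaves every $o(v)$ unchanged. After at most $m$ pushes we have an orientation with $d^+=o$.

The number of edges leaving $X$ minus the number entering $X$ is
\[
\sum_{v\in X}\bigl(2o(v)-\deg(v)\bigr)=2q\sum_{v\in X}(\partial x)_v .
\]
This is at most $2qh|\delta(X)|$ in absolute value, which gives the bound on cuts.
\end{proof}

\subsection{Finding a Core}

\begin{definition}[Core]
A \emph{$(b,W)$-core} of $G$ is a connected subgraph $H$ with at least one edge, together with conductances $c_e\in[1,W]$, such that every edge of $H$ has leverage score at most $b$ in $H$.
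\end{definition}

Let $\tau\ge1$ be rational and let $N$ be a positive integer. We set
\begin{equation}\label{eq:param}
\eta=\frac1N,\qquad b=\frac{(1+\eta)^2}{\tau},\qquad K=N^2\lceil\log_2(4\tau)\rceil,\qquad W=(1+\eta)^K .
\end{equation}
Note that $K\eta^2\ge2+\log_2\tau>1+\ln\tau$, and that $W\le\exp(\eta K)\le(8\tau)^{2N}$.

\begin{algorithm}[h]
\caption{Finding a Core}\label{alg:peel}
\begin{algorithmic}[1]
\State \textbf{Set} $F\gets E$ and $c_e\gets W$ for all $e\in E$
\While{some $e\in F$ has leverage score $\rho_e>b$ in $(F,c)$}
  \If{$c_e>1$} $c_e\gets c_e/(1+\eta)$ \Comment{lowering}
  \Else{} $F\gets F\setminus\{e\}$ \Comment{deletion}
  \EndIf
\EndWhile
\State \textbf{Return} a component of $(V,F)$ that has an edge, with its conductances
\end{algorithmic}
\end{algorithm}

Each edge is lowered at most $K$ times and deleted at most once, so there are at most $m(K+1)$ iterations. To show that there is a component to return, we track $Z=Z(F,c)$.

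\begin{claim}\label{claim:Z}
A lowering multiplies $Z$ by at most $\exp(-\eta(1+\eta)/\tau)$. A deletion does not increase $Z$.
\end{claim}

\begin{proof}
Lowering $e$ divides the terms of $Z$ that contain $e$ by $1+\eta$. By Kirchhoff's theorem, $Z$ is multiplied by
\[
1-\frac{\eta\,\rho_e}{1+\eta}\ \le\ \exp\Bigl(-\frac{\eta\, b}{1+\eta}\Bigr)\ =\ \exp\Bigl(-\frac{\eta(1+\eta)}\tau\Bigr).
\]
Now suppose that $e$ is deleted, so that $c_e=1$. If $e$ is not a bridge of $F$, the maximal forests of $F\setminus\{e\}$ are those of $F$ that avoid $e$, and $Z$ decreases. If $e$ is a bridge, they are obtained by removing $e$ from each maximal forest of $F$, and $Z$ is unchanged.
\end{proof}

\begin{lemma}\label{lem:peel}
If $m\ge\tau(n-1)>0$, then Algorithm~\ref{alg:peel} returns a $(b,W)$-core of $G$.
\end{lemma}

\begin{proof}
The conductances stay in $[1,W]$, and all leverage scores are at most $b$ when the loop ends. It suffices to show that $F$ is then nonempty.

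Let $r$ be the number of edges in a maximal forest of $G$, so $1\le r\le n-1$. Let $u=m/(\tau r)\ge1$. At the start, $Z\le\binom mrW^r$. Since $\ln\binom mr\le r(1+\ln(m/r))$, we have
\[
\ln Z\ \le\ r\,\bigl(1+\ln\tau+\ln u+\eta K\bigr).
\]
Suppose that $F$ is empty at the end. Then there were exactly $mK$ lowerings, and the final value of $Z$ is $1$. By Claim~\ref{claim:Z},
\[
mK\cdot\frac{\eta(1+\eta)}\tau\ \le\ r\,\bigl(1+\ln\tau+\ln u+\eta K\bigr).
\]
Dividing by $r$ and rearranging gives
\[
K\eta\,\bigl((1+\eta)u-1\bigr)\ \le\ 1+\ln\tau+\ln u .
\]
The left side is at least $K\eta^2u$, because $u\ge1$. The right side is at most $u+\ln\tau\le u(1+\ln\tau)$. Hence $K\eta^2\le1+\ln\tau$, which contradicts the choice of $K$.
\end{proof}

\subsection{Meeting Demands, and Convergence Guarantees}

Let $(H,c)$ be a $(b,W)$-core, let $\beta$ be a demand on $V(H)$, and let $\kappa>0$. Algorithm~\ref{alg:descent} finds an approximate local minimum of the energy.

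\begin{algorithm}[h]
\caption{Meeting a Demand on a Core}\label{alg:descent}
\begin{algorithmic}[1]
\State Subtract the integer $\sum_v\beta_v$ from one entry of $\beta$
\State Let $y$ be the flow with $\partial y=\beta$ supported on a spanning tree of $H$
\State Subtract from each $y_e$ a nearest integer, and \textbf{set} $s\gets\partial y$
\While{some edge $e$ of $H$ has $|x(s)_e|>(b+\kappa)/2$}
  \State \textbf{Set} $s\gets s-\sign(x(s)_e)\,\chi_e$
\EndWhile
\State \textbf{Return} $x(s)$
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness and Number of Iterations.}
The lower bound on the conductances controls the starting energy, and the upper bound controls the progress in each step.

\begin{lemma}\label{lem:descent}
Algorithm~\ref{alg:descent} stops after at most $|V(H)|\,W/(4\kappa)$ iterations. It returns a flow on $H$ that meets $\beta$ and has $\|x\|_\infty\le(b+\kappa)/2$.
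\end{lemma}

\begin{proof}
The vector $s$ always has sum zero and lies in $\beta+\Z^{V(H)}$. So $x(s)$ meets $\beta$, and the bound on its entries is the stopping condition.

At the start, $y$ has fewer than $|V(H)|$ nonzero entries, each of absolute value at most $1/2$. Since all $c_e\ge1$, Thomson's principle gives $\En(s)\le|V(H)|/4$. In an iteration on edge $e$, let $\sigma=\sign(x(s)_e)$. Then
\[
\En(s-\sigma\chi_e)-\En(s)=-2\sigma\chi_e^\top L^+s+\chi_e^\top L^+\chi_e=-\frac{2|x(s)_e|-\rho_e}{c_e}<-\frac\kappa W .
\]
The energy is nonnegative, so the bound on the number of iterations follows.
\end{proof}

\paragraph{Implementation.}
We now fix the parameters and combine the two algorithms. In the next two statements, $\poly$ denotes a polynomial in the size of the input.

\begin{lemma}\label{lem:piece}
Let $\tau\ge1$ and $0<\eps\le1$, and suppose that $m\ge\tau(n-1)>0$. In time $(2\tau)^{O(1/\eps)}\poly$ we can find a connected subgraph $H$ with at least one edge and the following property. Given any demand on $V(H)$, we can find within the same time bound a flow on $H$ that meets it and has $\|x\|_\infty\le(1+\eps)/(2\tau)$.
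\end{lemma}

\begin{proof}
Take $N=\lceil4/\eps\rceil$ in~\eqref{eq:param}, and let $\kappa=\eta/\tau$. Apply Lemmas~\ref{lem:peel} and~\ref{lem:descent}. We have
\[
b+\kappa=\frac{1+3\eta+\eta^2}\tau\le\frac{1+\eps}\tau .
\]
The two algorithms make at most $m(K+1)$ and $nN\tau W/4$ iterations, and each of $K$, $N$ and $W$ is at most $(2\tau)^{O(1/\eps)}$.

The conductances are rationals with $O(K\log N)$ bits, so $L^+$ and the leverage scores can be computed exactly by Gaussian elimination. Each iteration of Algorithm~\ref{alg:descent} changes two entries of $s$ by $\pm1$, so the bit-size of $s$ also stays within the stated bound.
\end{proof}

\paragraph{Final Result.}
It remains to pass from a core to the whole graph.

\begin{theorem}\label{thm:flow}
Let $\tau_f(G)\ge\tau\ge1$ and $0<\eps\le1$. For any demand $\beta$, we can find in time $(2\tau)^{O(1/\eps)}\poly$ a flow that meets $\beta$ and has $\|x\|_\infty\le(1+\eps)/(2\tau)$.
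\end{theorem}

\begin{proof}
We recurse on $n$. On a single vertex the demand is an integer, and the empty flow meets it. Otherwise $m\ge\tau(n-1)>0$. Let $H$ be given by Lemma~\ref{lem:piece}, and let $U=V(H)$.

Contract $U$ to one vertex with demand $\sum_{v\in U}\beta_v$. The graph $G/U$ is a single vertex or has $\tau_f(G/U)\ge\tau$, so we can solve this instance recursively. Extend the resulting flow by zero on the edges inside $U$, and call it $x'$. The vector $\beta-\partial x'$ is integral outside $U$, and its entries on $U$ have an integer sum. Its restriction to $U$ is therefore a demand, which we meet by a flow $x''$ on $H$. Then $x'+x''$ meets $\beta$. The two flows have disjoint supports, so their sum satisfies the required bound.

The recursion has fewer than $n$ levels. At each level, $x''$ is the product of a rational matrix that depends only on the core and a vector congruent to the demand on $U$. Thus each level multiplies the common denominator of the flow by at most the common denominator of that matrix, and bit-sizes grow only additively.
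\end{proof}

\begin{corollary}\label{cor:ptas}
If $0<\eps\le1$ and $\tau_f(G)\ge(1+\eps)q$, then a $\pi$-orientation can be found for any prescription $\pi$ in time $q^{O(1/\eps)}\poly(m)$.
\end{corollary}

\begin{proof}
We may assume that $1/\eps$ is an integer. Apply Theorem~\ref{thm:flow} to $\beta^\pi$ with $\tau=(1+\eps)q$, and then Lemma~\ref{lem:round} with $h=1/(2q)$.
\end{proof}

\begin{corollary}\label{cor:arc}
Let $k\ge1$. Suppose that $G$ has $q+2k-1$ edge-disjoint spanning trees, or is $(2q+2k-1)$-edge-connected. Then a $k$-arc-connected $\pi$-orientation can be found for any prescription $\pi$ in time $(q+k)^{O(q)}\poly(m)$.
\end{corollary}

\begin{proof}
Take $\eps=1/(4q)$. Let $\tau=q+2k-1$ in the first case and $\tau=q+k-\frac12$ in the second. Theorem~\ref{thm:flow} gives a flow meeting $\beta^\pi$ with entries bounded by $h$, where $qh=(q+\frac14)/(2\tau)\le\frac12$.

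In the first case every nontrivial cut has at least $\tau$ edges, and $\tau(\frac12-qh)=k-\frac58$. In the second case it has at least $2\tau$ edges, and $2\tau(\frac12-qh)=k-\frac34$. By Lemma~\ref{lem:round} and integrality, at least $k$ edges cross in each direction.
\end{proof}

Since $k\le m$, this running time is polynomial for fixed $q$ even when $k$ is part of the input.

\section{Edge-Connectivity \texorpdfstring{$4p+2$}{4p+2}: Computing Modulo Orientations}\label{sec:jaeger}

Throughout this section $q=2p+1$. Call a graph \emph{admissible} if each of its odd cuts has at least $2q+1=4p+3$ edges. Every $(4p+2)$-edge-connected graph is admissible, and contraction preserves admissibility.

To \emph{split off} two edges $va$ and $vb$ is to replace them by an edge $ab$, or to delete them if $a=b$. We use the following case of Zhang's splitting lemma, and include its short proof.

\begin{lemma}[\cite{Zha02}]\label{lem:split}
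Let $v$ be a vertex of positive even degree in an admissible graph. Then some pair of edges at $v$ can be split off so that the graph remains admissible.
\end{lemma}

\begin{proof}
Write $d(X)=|\delta(X)|$, and call $X$ odd if $d(X)$ is odd. Since $d(X)\equiv\sum_{w\in X}\deg(w)\pmod2$, parity is additive over disjoint unions. Call $X\subseteq V\setminus\{v\}$ \emph{tight} if $d(X)=2q+1$.

For $X\subseteq V\setminus\{v\}$, splitting off $va$ and $vb$ lowers $d(X)$ by $2$ if $a,b\in X$, and leaves it unchanged otherwise. So the pair fails only if some tight set contains both $a$ and $b$.

Fix an edge $va$, and let $X$ and $Y$ be tight sets containing $a$. If $X\cap Y$ is not odd, then $X\setminus Y$ and $Y\setminus X$ are odd. The edge $av$ joins $X\cap Y$ to $V\setminus(X\cup Y)$, so
\[
d(X)+d(Y)\ \ge\ d(X\setminus Y)+d(Y\setminus X)+2\ \ge\ 2(2q+1)+2,
\]
which is impossible. Hence $X\cap Y$ and $X\cup Y$ are odd. The inequality $d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y)$ now shows that $X\cup Y$ is tight.

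Suppose that every pair containing $va$ fails. Taking unions, we get a tight set $X$ that contains all neighbors of $v$. Then $d(X\cup\{v\})=2q+1-\deg(v)$ is odd and less than $2q+1$, a contradiction.
\end{proof}

The odd cuts are exactly the cuts with an odd number of odd-degree vertices on each side. A minimum such cut can be computed in polynomial time by the algorithm of Padberg and Rao~\cite{PR82}. We can therefore find the pair in Lemma~\ref{lem:split} by trying all pairs.

\begin{theorem}\label{thm:jaeger}
A modulo $(2p+1)$-orientation of an admissible graph can be found in time $(2p)^{O(p)}\poly(m)$. In particular, this holds for every $(4p+2)$-edge-connected graph.
\end{theorem}

\begin{proof}
We recurse on $m$. Discard isolated vertices, and stop if no edge remains.

\emph{Case 1: some vertex $v$ has even degree.} Split off a pair $va,vb$ as in Lemma~\ref{lem:split}, and orient the new graph recursively. Orient the path $a,v,b$ in the direction of the new edge $ab$, or as a directed cycle if $a=b$. This changes no net outdegree.

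\emph{Case 2: all degrees are odd.} Then every degree is at least $2q+1$, so $m\ge(q+\frac12)n$. Apply Lemma~\ref{lem:piece} with $\tau=q+\frac12$ and $\eps=1/(2q)$, and let $H$ be the resulting subgraph. Here $(1+\eps)/(2\tau)=1/(2q)$. By Lemma~\ref{lem:round}, we can realize any prescription on $H$ in time $q^{O(q)}\poly(m)$.

Let $U=V(H)$. Orient $G/U$ recursively, and orient arbitrarily the edges inside $U$ that are not in $H$. For $v\in U$, let $g(v)$ be the net outdegree of $v$ in the edges oriented so far. The sum $\sum_{v\in U}g(v)$ is the net outdegree of the contracted vertex, and so is divisible by $q$. As $q$ is odd, we may define
\[
\pi(v)=2^{-1}\bigl(\deg_H(v)-g(v)\bigr)\in\Z_q\qquad(v\in U).
\]
Then $\sum_{v\in U}\pi(v)\equiv|E(H)|$, so $\pi$ is a prescription on $H$. In a $\pi$-orientation of $H$, the net outdegree of $v$ is congruent to $2\pi(v)-\deg_H(v)\equiv-g(v)$. Adding this orientation completes a modulo $q$-orientation of $G$.

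Each case makes one recursive call, on an admissible graph with fewer edges. The running time follows.
\end{proof}

Planar duality turns this into a coloring algorithm.

\begin{corollary}
Given a planar graph with no odd cycle shorter than $4p+3$, a homomorphism to $C_{2p+1}$ can be found in time $(2p)^{O(p)}\poly(m)$.
\end{corollary}

\begin{proof}
We may assume that the graph is connected and embedded in the plane. An odd cut of the dual corresponds to an edge-disjoint union of cycles, one of which is odd. So the dual is admissible. Orient it by Theorem~\ref{thm:jaeger}, directing any loops arbitrarily, and transfer the orientation to the primal graph.

Around every face, and hence around every closed walk, the numbers of forward and backward edges agree modulo $q$. Summing $\pm1$ along paths from a fixed vertex therefore gives a well-defined map to $\Z_q$ under which adjacent vertices differ by $\pm1$.
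\end{proof}

\section{Hardness below the Thresholds}\label{sec:hard}

We use two NP-complete problems from~\cite[LO4 and SP2]{GJ79}. In \textsc{Positive 1-in-3-SAT}, each clause consists of three unnegated variables, exactly one of which must be true. In \textsc{Exact Cover by 3-Sets}, we may assume that every element lies in at most three triples. Both orientation problems below are clearly in NP.

\subsection{Edge-Connectivity \texorpdfstring{$4p+1$}{4p+1}}

For every $p\ge5$ there is a $(4p+1)$-edge-connected graph with no modulo $(2p+1)$-orientation~\cite{HLWZ18}. The next theorem therefore completes the dichotomy.

\begin{theorem}\label{thm:hard1}
Fix an odd $q\ge3$ and an integer $\lambda\ge1$. If some $\lambda$-edge-connected graph has no modulo $q$-orientation, then it is NP-complete to decide whether a $\lambda$-edge-connected graph has one.
\end{theorem}

\begin{proof}
Call a vertex \emph{balanced} if its net outdegree is divisible by $q$.

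\smallskip\noindent\emph{Links.}
Start from the given counterexample, and identify pairs of vertices for as long as the result has no modulo $q$-orientation. Identification preserves $\lambda$-edge-connectivity, and a one-vertex graph is orientable. We thus reach a $\lambda$-edge-connected counterexample $J$ with two vertices $u,v$ whose identification makes it orientable.

Consider the orientations of $J$ in which all vertices other than $u$ and $v$ are balanced. Let $S\subseteq\Z_q$ be the set of residues of the net outdegree of $u$ in these orientations. The residue at $v$ is always the negative of the residue at $u$. By the choice of $J$, and by reversing all edges,
\[
S\ne\emptyset,\qquad 0\notin S,\qquad S=-S .
\]

Our graph is built on a rooted tree of \emph{main} vertices. For each non-root main vertex $w$ we add a \emph{link}, which is a fresh copy of $J$ with $u$ at $w$ and $v$ at the parent of $w$. We also add \emph{plain} edges between main vertices. The links alone make the graph $\lambda$-edge-connected.

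Given an orientation of the plain edges, let $P(w)$ be the total net outdegree, in plain edges, of $w$ and its descendants. We claim that the orientation extends to a modulo $q$-orientation if and only if
\begin{equation}\label{eq:link}
P(w)\bmod q\in S\quad\text{for every non-root main vertex }w .
\end{equation}
For necessity, sum the net outdegrees over $w$, its descendants, and the inner vertices of the links between them. This shows that the link from $w$ to its parent contributes $-P(w)$ modulo $q$ at $w$. Conversely, if~\eqref{eq:link} holds, orient each link so that it makes this contribution and its inner vertices are balanced. Then every non-root vertex is balanced. So is the root, since net outdegrees sum to zero.

\smallskip\noindent\emph{Blocks.}
Let $j$ be the least positive even integer with $j\bmod q\in S$. It exists because $q$ is odd. Let $t$ be the least positive even integer with $tj\bmod q\in S$. It exists because $t=q+1$ qualifies.

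A \emph{block} consists of a child of the root together with $t$ children of its own. Each of these $t$ children is incident to $j$ plain edges, and their parent to none. The other ends of these edges lie outside the block and are chosen below.

At each of the $t$ children, $P$ is an even integer in $[-j,j]$, so~\eqref{eq:link} holds exactly when $P=\pm j$. At their parent, $P$ is then $j$ times an even integer in $[-t,t]$, so~\eqref{eq:link} holds exactly when $P=\pm tj$. Thus a block requires precisely that its $tj\ge4$ plain edges all point out or all point in.

\smallskip\noindent\emph{Variables.}
Take an instance of \textsc{Positive 1-in-3-SAT} with variables $\xi_1,\dots,\xi_\ell$. For each $i\in\{0,1,\dots,\ell\}$, build a chain of blocks in which consecutive blocks are joined by one plain edge. The blocks of a chain alternate between pointing out and pointing in.

Call the remaining plain edges of the odd-numbered blocks of chain $i$ its \emph{ports}. They all point out ($\sigma_i=1$) or all point in ($\sigma_i=-1$), and both choices are possible. Each odd-numbered block has at least two ports, so chains of linear length provide all the ports needed below. Every plain edge of a block that is not otherwise used ends at the root. We interpret $\xi_i$ as $(1+\sigma_0\sigma_i)/2\in\{0,1\}$.

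\smallskip\noindent\emph{Clauses.}
Let $a=(q+1)/2$, so that $2a\equiv1\pmod q$. For each clause, say on $\xi_1,\xi_2,\xi_3$, and each $s\in S$, add a child $w$ of the root. Attach to $w$ exactly $a$ ports from each of the chains $1,2,3$, and $(s-1+3a)\bmod q$ ports from chain $0$. Then
\[
-\sigma_0P(w)\ \equiv\ s-1+\sum_{i=1}^3a(1+\sigma_0\sigma_i)\ \equiv\ s+\Delta\pmod q,\qquad\text{where }\Delta=\xi_1+\xi_2+\xi_3-1 .
\]
Since $S=-S$, condition~\eqref{eq:link} holds at all vertices of this clause if and only if $S+\Delta\subseteq S$. This is true when $\Delta=0$. Otherwise $\Delta\in\{-1,1,2\}$ generates $\Z_q$, and the inclusion would force $S=\Z_q$, which is false.

The graph therefore has a modulo $q$-orientation if and only if the instance is satisfiable. Its size is polynomial in the size of the instance.
\end{proof}

\subsection{Packing Number below \texorpdfstring{$q$}{q}}

\begin{theorem}\label{thm:hard2}
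Fix $q\ge3$ and $\eps>0$. Given a graph with $\tau_f(G)\ge(1-\eps)q$ and a prescription $\pi$, it is NP-complete to decide whether a $\pi$-orientation exists.
\end{theorem}

\begin{proof}
Take an instance of \textsc{Exact Cover by 3-Sets} in which every element lies in at most three triples. Create a root $z$, a vertex for each element, and a vertex for each triple. Join each triple to its three elements, and to $z$ by $q-3$ parallel edges. Prescribe $0$ at the triples and $1$ at the elements. We choose $\pi(z)$ at the end so that $\pi$ is a prescription. The condition at $z$ then follows from the others.

A triple has degree $q$, so it must be a source or a sink. An element has degree at most $3$, so it must have outdegree exactly $1$. Hence the conditions hold exactly when every triple is a source or a sink and the sinks form an exact cover.

We now raise $\tau_f$ without changing the answer. Let $t=\lceil q/\eps\rceil$. For each vertex $v\ne z$ created so far, add a vertex $v'$ and $t$ \emph{middle} vertices, all with prescription $0$. Join each middle vertex to $v$ by one edge, to $v'$ by one edge, and to $z$ by $q-2$ edges.

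Each middle vertex must be a source or a sink. The number of sinks among them is $d^+(v')\equiv0\pmod q$, and it is also the contribution of the new edges to $d^+(v)$. Making all of them sources satisfies the new conditions. So the answer is unchanged.

To bound $\tau_f$, construct a random spanning tree as follows. For each $v$, choose one of its middle vertices uniformly at random, and take one edge from it to each of $v$, $v'$ and $z$. For each other middle vertex, take one of its $q$ edges uniformly at random. Every edge is used with probability at most $1/t+1/q\le(1+\eps)/q$. A spanning tree has at least $|\mathcal P|-1$ edges between the parts of any partition $\mathcal P$. Taking expectations and using~\eqref{eq:tau} gives $\tau_f(G)\ge q/(1+\eps)\ge(1-\eps)q$.
\end{proof}

\begin{thebibliography}{AGMOS17}

\bibitem[AALO18]{AALO18}
V.~L. Alev, N.~Anari, L.~C. Lau, and S.~Oveis Gharan.
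Graph clustering using effective resistance.
In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2018.

\bibitem[ABD]{ABD}
N.~Alon, M.~Buci\'c, and J.~Davies.
Lemma~7 of their paper, as quoted in~\cite[Section~2]{Jaf26}.

\bibitem[AGMOS17]{AGMOS17}
A.~Asadpour, M.~X. Goemans, A.~M\k{a}dry, S.~Oveis Gharan, and A.~Saberi.
An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem.
\emph{Operations Research}, 65, 2017.

\bibitem[Ban51]{Ban51}
T.~Bang.
A solution of the ``plank problem''.
\emph{Proceedings of the American Mathematical Society}, 2, 1951.

\bibitem[EMOP13]{EMOP13}
L.~Esperet, M.~Montassier, P.~Ochem, and A.~Pinlou.
A complexity dichotomy for the coloring of sparse graphs.
\emph{Journal of Graph Theory}, 73, 2013.

\bibitem[GJ79]{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
W.~H. Freeman, 1979.

\bibitem[HLWZ18]{HLWZ18}
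M.~Han, J.~Li, Y.~Wu, and C.-Q. Zhang.
Counterexamples to Jaeger's circular flow conjecture.
\emph{Journal of Combinatorial Theory, Series B}, 131, 2018.

\bibitem[Jae84]{Jae84}
F.~Jaeger.
On circular flows in graphs.
In \emph{Finite and Infinite Sets (Eger, 1981)}. North-Holland, 1984.

\bibitem[Jaf26]{Jaf26}
A.~Jafari.
The Modular Nash--Williams Theorem.
arXiv:2610.07034, 2026.

\bibitem[Koc98]{Koc98}
M.~Kochol.
Hypothetical complexity of the nowhere-zero 5-flow problem.
\emph{Journal of Graph Theory}, 28, 1998.

\bibitem[Lai07]{Lai07}
H.-J. Lai.
Mod $(2p+1)$-orientations and $K_{1,2p+1}$-decompositions.
\emph{SIAM Journal on Discrete Mathematics}, 21, 2007.

\bibitem[LP16]{LP16}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem[LTWZ13]{LTWZ13}
L.~M. Lov\'asz, C.~Thomassen, Y.~Wu, and C.-Q. Zhang.
Nowhere-zero 3-flows and modulo $k$-orientations.
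\emph{Journal of Combinatorial Theory, Series B}, 103, 2013.

\bibitem[Nas26]{Nas26}
R.~Naserasr.
Jaeger conjecture and Jaeger-Zhang conjecture.
arXiv:2611.08862, 2026.

\bibitem[PR82]{PR82}
M.~W. Padberg and M.~R. Rao.
Odd minimum cut-sets and $b$-matchings.
\emph{Mathematics of Operations Research}, 7, 1982.

\bibitem[SY91]{SY91}
A.~A. Sch\"affer and M.~Yannakakis.
Simple local search problems that are hard to solve.
\emph{SIAM Journal on Computing}, 20, 1991.

\bibitem[Tho12]{Tho12}
C.~Thomassen.
The weak 3-flow conjecture and the weak circular flow conjecture.
\emph{Journal of Combinatorial Theory, Series B}, 102, 2012.

\bibitem[Zha02]{Zha02}
C.-Q. Zhang.
Circular flows of nearly Eulerian graphs and vertex-splitting.
\emph{Journal of Graph Theory}, 40, 2002.

\end{thebibliography}

\end{document}
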